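\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle#1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hl}{H^1_{0,\mathrm{loc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\Large\bf
Weighted energy estimates of every order for the wave equation
with space-dependent damping
\end{center}
\begin{center}
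Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize
{\bf Abstract.}
We study $\pa_t^2u-\Delta u+a(x)\pa_tu=0$ in $\R^N$ or in an exterior domain,
where $a$ is measurable and comparable to $\lr{x}^{-\alpha}$ with $\alpha\le1$.
Sobajima and Wakasugi proved an energy estimate with the weight
$(t+|x|^{2-\alpha})^{\gamma/(2-\alpha)}$ for $a=|x|^{-\alpha}$ and
$\alpha\le\gamma<N+2-2\alpha$. For $\alpha<1$ we determine, for every $\gamma>0$,
exactly which initial data satisfy this estimate. If $\gamma$ avoids an explicit
discrete set, which depends only on $N$ and $\alpha$, they are the data for which
finitely many moments vanish. If $\gamma$ lies in this set, no finite number of
linear conditions suffices, and a series of truncated moments gives the criterion.
The same holds for $\alpha=1$ when $\gamma<\liminf|x|a(x)$. We also obtain a
two-sided formula for the energy at large times. For $\alpha<1$ it yields all
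decay exponents of compactly supported solutions.
\end{quote}

\section{Introduction}

We study the problem
\begin{equation}\label{dw}
\begin{cases}
\pa_t^2u-\Delta u+a(x)\pa_tu=0, & x\in\Omega,\ t>0,\\
u(x,t)=0, & x\in\pa\Omega,\ t>0,\\
(u,\pa_tu)(x,0)=U(x)=(u_0(x),u_1(x)), & x\in\Omega.
\end{cases}
\end{equation}
Here $N\ge2$, and $\Omega$ is $\R^N$ or a connected exterior domain with smooth
boundary. Throughout the paper $a$ is a measurable function such that
\begin{equation}\label{ass}
a_0\lr{x}^{-\alpha}\le a(x)\le a_1\lr{x}^{-\alpha},\qquad x\in\Omega,
\end{equation}
where $0<a_0\le a_1$, $\alpha\in(-\infty,1]$ and $\lr{x}=(1+|x|^2)^{1/2}$. We put
\[
\rho=\lr{x},\qquad \kappa=2-\alpha,\qquad \Psi=t+\rho^\kappa,\qquad
e[u]=|\nabla u|^2+|\pa_tu|^2 .
\]
Let $\Hl$ be the set of $w$ with $\varphi w\in H^1_0(\Omega)$ for all
$\varphi\in C_c^\infty(\R^N)$. By finite propagation speed, every
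$U\in\Hl\times L^2_{\rm loc}(\overline\Omega)$ gives a unique solution
$u\in C([0,\infty);\Hl)\cap C^1([0,\infty);L^2_{\rm loc}(\overline\Omega))$.
For $\gamma\in\R$, let $X_\gamma$ be the Hilbert space of such data with
\[
\|U\|_\gamma^2=\int_\Omega\big(|\nabla u_0|^2+\rho^{-2}u_0^2+u_1^2\big)\rho^\gamma\,dx<\infty .
\]
If $\gamma>0$ and $u_0\in H^1_0(\Omega)$, the middle term is controlled by the
first, by Hardy's inequality. We define
\begin{gather*}
E_\gamma[u](t)=\int_\Omega e[u]\Psi^{\gamma/\kappa}\,dx,\qquad E[u]=E_0[u],\\
\cE_\gamma[u]=\sup_{t\ge0}E_\gamma[u](t)
+\int_0^\infty\!\!\int_\Omega\big(a|\pa_tu|^2+\Psi^{-1}e[u]\big)\Psi^{\gamma/\kappa}\,dx\,dt .
\end{gather*}
Our purpose is to decide for which $\gamma>0$ and $U\in X_\gamma$ one has
\begin{equation}\label{west}
\cE_\gamma[u]\le C\|U\|_\gamma^2 .
\end{equation}

The decay theory for $a\equiv1$ starts with Matsumura \cite{Ma76}. Mochizuki
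\cite{Mo76} showed that the energy need not decay if $\alpha>1$. For
$0\le\alpha<1$, estimates with exponential weights were found by Ikehata
\cite{Ik05} and Todorova--Yordanov \cite{ToYo09}. Polynomial weights were
introduced by Sobajima and Wakasugi \cite{SW19}. For $a=|x|^{-\alpha}$,
$0\le\alpha<1$, in an exterior domain, they bounded the weighted energy and the
weighted dissipation as in \eqref{west} when
\[
\alpha\le\gamma<\gamma_*:=N+2-2\alpha ,
\]
with an additional term $\int|u_0|^2|x|^{-\alpha}dx$ on the right if
$\gamma<2-\alpha$. Their method uses positive supersolutions of
$a\pa_tv=\Delta v$. It was extended in \cite{SW21,Wa22} to coefficients for which
$|x|^\alpha a(x)$ has a positive limit, again for $\gamma<\gamma_*$, and it was
used in \cite{SW22} to expand $u$ in terms of solutions of parabolic problems.
For $\alpha=1$, Ikehata--Todorova--Yordanov \cite{ITY13} proved for compactly
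supported data in $\R^N$, $N\ge3$, that $E[u](t)=O(t^{-a_0})$ if $1<a_0<N$ and
$E[u](t)=O(t^{-N+\ep})$ if $a_0\ge N$. Sobajima \cite{So21} treated critical
damping without compact support. For $a\equiv1$ he also found the optimal energy
decay rate in exterior domains \cite{So24}.

For constant coefficients in $\R^N$, Fourier analysis shows that vanishing moments
give faster decay; see \cite{DZ92,Ta15,IM18}. In an abstract setting, range
conditions on the data have a similar effect \cite{KLT26}. We know of no earlier
characterization of \eqref{west} for $\gamma\ge\gamma_*$ with variable damping.

To state the results we put
\[
\Gamma=\{\gamma_*+2\ell+2k\kappa\;;\;\ell,k=0,1,2,\dots\},\qquad
\mu=\liminf_{|x|\to\infty}|x|a(x).
\]
Note that $\mu=\infty$ if $\alpha<1$.

\begin{definition}\label{defP}
Let $\gamma\in\R$ and $d=(\gamma-\gamma_*)/2$. The space $\cP_\gamma$ consists of the
finite sums $p(x,t)=\sum_{j\ge0}p_j(x)t^j$, $p_j\in\Hl$, such that
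\begin{equation}\label{adj}
\pa_t^2p-\Delta p-a\pa_tp=0,\qquad
|p_j|\le C_\ep\rho^{d-j\kappa+\ep}\quad\text{for every }\ep>0 .
\end{equation}
The \emph{moment} of $U$ with respect to $p$ is
\[
m_U(p)=\int_\Omega\big((u_1+au_0)p_0-u_0p_1\big)\,dx .
\]
\end{definition}

Let $n_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$.
We show in Section~2 that
\begin{equation}\label{dim}
\dim\cP_\gamma=\sum_{\ell,k\ge0,\ \gamma_*+2\ell+2k\kappa\le\gamma}n_\ell ,
\end{equation}
and that $m_U$ is well defined on $\cP_\gamma$ if $U\in X_\gamma$ and
$\gamma\notin\Gamma$. Our main result is the following.

\begin{theorem}\label{main1}
Assume \eqref{ass} and let $\gamma>0$.
\begin{itemize}
\item[\bf(i)] Let $\gamma<\mu$ and $\gamma\notin\Gamma$. For $U\in X_\gamma$ the
following are equivalent:
\[
{\rm(a)}\ m_U=0\text{ on }\cP_\gamma;\qquad
{\rm(b)}\ \cE_\gamma[u]<\infty;\qquad
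{\rm(c)}\ E[u](t)=O(t^{-\gamma/\kappa})\text{ as }t\to\infty .
\]
In this case \eqref{west} holds with $C$ independent of $U$.
\item[\bf(ii)] If $\gamma\in\Gamma$, every closed subspace of finite codimension in
$X_\gamma$ contains data for which
$\limsup_{t\to\infty}t^{\gamma/\kappa}E[u](t)=\infty$.
\item[\bf(iii)] If $\alpha=1$ and $a(x)\le\gamma/|x|$ for all large $|x|$, every
closed subspace of finite codimension in $X_\gamma$ contains data for which
$\cE_\gamma[u]=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
If $\gamma<\gamma_*$, then $\cP_\gamma=\{0\}$ and (a) is void. So (i) contains
the estimate of \cite{SW19}, without the additional term, without the restriction
$\gamma\ge\alpha$, and without any regularity or asymptotic homogeneity of $a$.
For $\alpha<1$, the estimate \eqref{west} holds on a closed subspace of finite
codimension if and only if $\gamma\notin\Gamma$. The set $\Gamma$ does not depend
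on $\Omega$ or on the oscillation of $|x|^\alpha a(x)$. For $a=\mu\lr{x}^{-1}$ the
corresponding condition is that $\gamma<\mu$ and $\gamma\notin\{N,N+2,\dots\}$.
We do not treat the case where $\alpha=1$, $\gamma\ge\mu$, $\gamma\notin\Gamma$,
and $a(x)>\gamma/|x|$ at arbitrarily distant points.
\end{remark}

The next theorem covers $\gamma\in\Gamma$ as well. Fix $R_0\ge4$ with
$\R^N\setminus\Omega\subset\{\rho<R_0/2\}$, and a smooth function $\chi:\R\to[0,1]$
equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For $R\ge R_0$ put
\[
\chi_R=\chi(\rho/R),\qquad B_R=\{x\in\Omega\;;\;\rho<R\},\qquad Q_R=B_R\times(0,R^\kappa),
\]
and let $\D=\{2^jR_0\;;\;j=0,1,\dots\}$. For $p\in\cP_\gamma$ and a linear
functional $m$ on $\cP_\gamma$, set
\[
\|p\|_{Q_R}^2=\iint_{Q_R}ap^2\,dx\,dt,\qquad
|m|_R=\sup\{|m(p)|\;;\;p\in\cP_\gamma,\ \|p\|_{Q_R}\le1\}.
\]
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$.

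\begin{theorem}\label{main2}
Assume \eqref{ass} and $0<\gamma<\mu$. For every $U\in X_\gamma$,
\[
\|U\|_\gamma^2+\cE_\gamma[u]\asymp\|U\|_\gamma^2+\sum_{R\in\D}R^\gamma|m_{\chi_RU}|_R^2 ,
\]
with constants independent of $U$. The two sides may both be infinite.
\end{theorem}

\begin{remark}\label{endpoint}
At the endpoint $\gamma=\gamma_*$ of \cite{SW19}, the space $\cP_\gamma$ is spanned
by a positive harmonic function $h$ vanishing on $\pa\Omega$. Put $L(R)=\log R$ if
$N=2$ and $\Omega\ne\R^2$, and $L(R)=1$ otherwise. Then
$\|h\|_{Q_R}^2\asymp R^{\gamma_*}L(R)^2$. So, if $\gamma_*<\mu$ and
$U\in X_{\gamma_*}$, we have $\cE_{\gamma_*}[u]<\infty$ exactly when
\[
\sum_{R\in\D}L(R)^{-2}\Big|\int_\Omega\chi_R(u_1+au_0)h\,dx\Big|^2<\infty .
\]
\end{remark}

When some moment does not vanish, the moments determine the size of the energy.

\begin{theorem}\label{main3}
Assume \eqref{ass}, $0<\gamma<\mu$ and $\gamma\notin\Gamma$. Let $U\in X_\gamma$ and
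$m_U\ne0$ on $\cP_\gamma$. Then for all large $t$, with constants depending on $U$,
\begin{equation}\label{exact}
E[u](t)\asymp\sup_{p\in\cP_\gamma\setminus\{0\}}
\frac{m_U(p)^2}{\int_0^t\int_{\{x\in\Omega;\,\rho^\kappa<t\}}ap^2\,dx\,ds}.
\end{equation}
Moreover, $E[u](t)=t^{-\gamma_U/\kappa+o(1)}$, where $\gamma_U$ is the least
$\sigma\in\Gamma$ such that $m_U\ne0$ on $\cP_\sigma$.
\end{theorem}

For instance, if $\gamma>\gamma_*$ is close to $\gamma_*$, then \eqref{exact} reads
$E[u](t)\asymp t^{-\gamma_*/\kappa}L(t)^{-2}$. These are the rates of \cite{So24}
when $a\equiv1$. We finish with a description of all compactly supported solutions.

\begin{corollary}\label{coro}
Assume \eqref{ass} with $\alpha<1$. For all nonzero compactly supported
$U\in H^1_0(\Omega)\times L^2(\Omega)$ there are integers $\ell,k\ge0$ such that
\[
\lim_{t\to\infty}\frac{-\log E[u](t)}{\log t}=\frac{N-\alpha+2\ell}{2-\alpha}+1+2k .
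\]
Each of these values is attained.
\end{corollary}

\begin{remark}
The proof uses no supersolutions. If $\Delta v_0=u_1+au_0$, then
$v=v_0+\int_0^tu\,ds$ solves the same equation, and the dissipation of $v$ controls
the $L^2$ term that obstructs the weighted estimate for $u$. This reduces $\gamma$
to $\gamma-2\kappa$. After finitely many steps $\gamma$ is negative, and then the
estimate is elementary. The moment conditions are the solvability conditions of the
successive Poisson equations. These involve only harmonic functions, which explains
why $\Gamma$ is so rigid.

The use of a primitive in time is due to Morawetz \cite{Mor61}; see
\cite{IkMa02,So21,SW22,CI25} for variants in dissipative problems and \cite{AAG18}
for late-time tails of undamped waves. The gain of $t^{-2}$ in the energy of $\pa_tv$
appears in \cite{RTY09} and in \cite[Section~4]{SW19}. The description of $\cP_\gamma$
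is modelled on that of ancient caloric functions in \cite{LZ19,CM21}.
\end{remark}

Section~2 constructs $\cP_\gamma$ and estimates the moments. Section~3 proves the
upper bounds in Theorems~\ref{main1} and~\ref{main2}, and Section~4 completes the
proofs of these theorems. Theorem~\ref{main3} and Corollary~\ref{coro} are proved in
Section~5. The Appendix contains the facts on the Poisson equation that we need.

\section{Preliminaries}

From now on $\beta=\gamma/\kappa$ and $d=(\gamma-\gamma_*)/2$. We write $u_t=\pa_tu$
and $e=e[u]$. Unless a domain is shown, $\int$ is taken over $\Omega$ and $\iint$
over $\Omega\times(0,\infty)$. Since $\alpha\le1$, assumption \eqref{ass} gives
\begin{equation}\label{basic}
\kappa\ge1,\qquad a\Psi\ge a_0,\qquad
|\nabla\rho^\kappa|^2\le\kappa^2a_0^{-1}a\rho^\kappa .
\end{equation}

\subsection{Polynomial solutions of the adjoint equation}

We use the spaces $L^2_\delta$, $H_\delta$ and $\cH_d$ of the Appendix. The equation
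in \eqref{adj} is equivalent to
\begin{equation}\label{rec}
\Delta p_j=(j+2)(j+1)p_{j+2}-(j+1)ap_{j+1},\qquad j\ge0 .
\end{equation}
Thus the leading coefficient $p_k$ of $p\in\cP_\gamma\setminus\{0\}$ belongs to
$\cH_{d-k\kappa}$, and hence $k\kappa\le d$.

\begin{lemma}[Properties of $\cP_\gamma$]\label{lemP}
The following assertions hold.
\begin{itemize}
\item[\bf(i)] The map $\pa_t:\cP_\gamma\to\cP_{\gamma-2\kappa}$ is onto, with kernel
$\cH_d$, and \eqref{dim} holds. In particular, the increasing family $\cP_\gamma$ is
locally constant outside $\Gamma$ and right-continuous on $\Gamma$.
\item[\bf(ii)] Let $R\ge R_0$ and let $I$ be one of $(-R^\kappa,0)$, $(0,R^\kappa)$,
$(R^\kappa,2R^\kappa)$. Uniformly in $R$ and $p\in\cP_\gamma$,
\begin{equation}\label{normeq}
\int_I\int_{B_R}ap^2\,dx\,dt\asymp\sum_jR^{(2j+1)\kappa}\int_{B_R}ap_j^2\,dx .
\end{equation}
Moreover, $\|\cdot\|_{Q_R}$ is a norm on $\cP_\gamma$, and
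$\|p\|_{Q_R}^2\le C_{p,\ep}R^{\gamma+\ep}$ for every $\ep>0$.
\item[\bf(iii)] If $\gamma\in\Gamma$, some $p\in\cP_\gamma$ satisfies
$\|p\|_{Q_R}^2\ge cR^\gamma$ for all $R\ge R_0$, with $c>0$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf(i)} The kernel is clear. Let $0\ne q\in\cP_{\gamma-2\kappa}$, so that $d\ge\kappa$.
Since $\kappa\ge1$, the function $g=q_1-aq_0$ is $O(\rho^{d-2+\ep})$ for every $\ep>0$.
If $d<\delta<\lfloor d\rfloor+1$, then $\cH_{2-N-\delta}=\{0\}$, and
Lemma~\ref{poisson} gives $w\in H_\delta$ with $\Delta w=g$. Local elliptic estimates
give $w=O(\rho^\delta)$. The solutions for two such values of $\delta$ differ by an
element of $\cH_{\lfloor d\rfloor}$. Hence $w=O(\rho^{d+\ep})$ for every $\ep>0$.
Now $p=w+\int_0^tq\,ds$ satisfies $p_{tt}-\Delta p-ap_t=q_1-aq_0-g=0$. Thus
$p\in\cP_\gamma$ and $p_t=q$. Since $\cP_\gamma=\{0\}$ for $d<0$, formula \eqref{dim}
follows by induction from Lemma~\ref{harm}.

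{\bf(ii)} All norms on polynomials in $t/R^\kappa$ of bounded degree are equivalent,
which gives \eqref{normeq}. If $\|p\|_{Q_R}=0$, the leading coefficient of $p$ is
harmonic and vanishes on $B_R$, so $p=0$. The upper bound follows from \eqref{adj} and
$\iint_{Q_R}a\lesssim R^{N-\alpha+\kappa}=R^{\gamma_*}$.

{\bf(iii)} Write $\gamma=\gamma_*+2\ell+2k\kappa$ and take
$h\in\cH_\ell\setminus\cH_{\ell-1}$. By (i) there is $p\in\cP_\gamma$ with
$\pa_t^kp=h$. Then \eqref{normeq} and Lemma~\ref{harm} give
$\|p\|_{Q_R}^2\gtrsim R^{(2k+1)\kappa+N-\alpha+2\ell}=R^\gamma$.
\end{proof}

\subsection{Moments}

We also need the equation
\begin{equation}\label{inh}
u_{tt}-\Delta u+au_t=F
\end{equation}
with the initial and boundary conditions of \eqref{dw}. We call $(U,F)$ its data and put
\[
[F]_\gamma^2=\iint a^{-1}F^2\Psi^\beta,\qquad m_{U,F}(p)=m_U(p)+\iint Fp .
\]
Suppose that the data have compact support in $x$ and that $p$ is a polynomial
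solution of the adjoint equation. Integration by parts gives
\begin{equation}\label{cons}
\frac{d}{dt}\int\big((u_t+au)p-up_t\big)=\int Fp .
\end{equation}

\begin{lemma}\label{mombound}
Let $\sigma<\gamma$, $p\in\cP_\sigma$ and $R\ge R_0$, and put
$S_\gamma(p,R)=\sum_{j\ge0}(2^jR)^{-\gamma}\|p\|_{Q_{2^jR}}^2$.
Then $S_\gamma(p,R)$ is finite and tends to $0$ as $R\to\infty$. Moreover,
\[
m_{U,F}(p)^2\lesssim\big(\|U\|_\gamma^2+[F]_\gamma^2\big)S_\gamma(p,R_0),\qquad
m_{(1-\chi_R)U}(p)^2\lesssim\|U\|_\gamma^2S_\gamma(p,R).
\]
The integrals converge absolutely, and so does $\iint|F|\sum_j|p_j|t^j$.
\end{lemma}

\begin{proof}
The assertions on $S_\gamma$ follow from Lemma~\ref{lemP}\,(ii). Let $A=B_r\setminus B_{r/2}$
with $r\ge R_0$, or let $A=B_r$ with $r=R_0$. By \eqref{normeq} and $\alpha\le1$,
\[
\int_A\big((1+\rho^2a^2)p_0^2+\rho^2p_1^2\big)
\lesssim\int_A\big(r^{2-2\alpha}p_0^2+r^{6-4\alpha}p_1^2\big)\lesssim\|p\|_{Q_r}^2 .
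\]
So $A$ contributes at most $C\|p\|_{Q_r}(\int_A(u_1^2+\rho^{-2}u_0^2))^{1/2}$ to $m_U(p)$.
Likewise, the integral of $|F|\sum_j|p_j|t^j$ over $Q_r\setminus Q_{r/2}$, or over $Q_r$
if $r=R_0$, is at most $C\|p\|_{Q_r}$ times the $L^2$ norm of $a^{-1/2}F$ on that set.
There $\Psi\asymp r^\kappa$. Sum over dyadic $r$ and use Schwarz's inequality.
\end{proof}

If $\gamma\notin\Gamma$, then $\cP_\gamma=\cP_\sigma$ for some $\sigma<\gamma$, so the
lemma applies to every $p\in\cP_\gamma$.

\begin{lemma}\label{control}
Let $m$ be a linear functional on $\cP_\gamma$.
\begin{itemize}
\item[\bf(i)] For $R\ge R_0$ there is $F$, vanishing outside
$B_R\times(R^\kappa,2R^\kappa)$, such that $\iint Fp=m(p)$ on $\cP_\gamma$ and
$[F]_\sigma^2\le C_\sigma R^\sigma|m|_R^2$ for every $\sigma\in\R$.
\item[\bf(ii)] There is $U_m\in C_c^\infty(\Omega)^2$, depending linearly on $m$, such
that $m_{U_m}=m$.
\end{itemize}
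\end{lemma}

\begin{proof}
{\bf(i)} Represent $m$ by $q\in\cP_\gamma$ in the inner product of
$L^2(B_R\times(R^\kappa,2R^\kappa);a\,dx\,dt)$. Put $F=aq$ on this set, and use
\eqref{normeq}.

{\bf(ii)} If $m_U(p)=0$ for all $U\in C_c^\infty(\Omega)^2$, then $p_0=p_1=0$, and
$p=0$ by \eqref{rec}. Since $\dim\cP_\gamma<\infty$, the map $U\mapsto m_U$ is onto.
\end{proof}

\section{Weighted energy estimates}

\subsection{Basic inequalities}

The following is a version of the Hardy inequality in \cite[Section~3]{SW19}.

\begin{lemma}\label{hardy}
Let $\gamma>0$. For $w\in H^1_0(\Omega)$ with compact support, uniformly in $t\ge0$,
\[
\int aw^2\Psi^{\beta-1}\lesssim\int|\nabla w|^2\Psi^\beta .
\]
\end{lemma}

\begin{proof}
With $s_1=|x|^2/\rho^2\in[0,1]$ and $s_2=\rho^\kappa/\Psi\in[0,1]$,
\[
\operatorname{div}(x\rho^{-\alpha}\Psi^{\beta-1})
=\big(N-\alpha s_1+(\gamma-\kappa)s_1s_2\big)\rho^{-\alpha}\Psi^{\beta-1}.
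\]
The bracket is at least $\min\{N,N-\alpha,N-2+\gamma\}>0$. Multiply by $w^2$, integrate
by parts, and use Schwarz's inequality and $|x|^2\rho^{-\alpha}\le\Psi$.
\end{proof}

Let $u$ solve \eqref{inh} with data compactly supported in $x$, and let $W>0$ be locally
Lipschitz. The following standard identities hold for smooth data and extend to finite
energy data by density:
\begin{gather}
\frac{d}{dt}\int eW+2\int au_t^2W=\int\big(eW_t-2u_t\nabla u\cdot\nabla W+2Fu_tW\big),
\label{id1}\\
\frac{d}{dt}\int\Big(uu_t+\frac a2u^2\Big)W+\int|\nabla u|^2W
=\int\Big(u_t^2W+\Big(uu_t+\frac a2u^2\Big)W_t-u\nabla u\cdot\nabla W+FuW\Big).
\label{id2}
\end{gather}

\begin{lemma}\label{easy}
Let $u$ solve \eqref{inh} with $U\in X_\gamma$ and $[F]_\gamma<\infty$.
\begin{itemize}
\item[\bf(i)] If $\gamma\le0$, then
$\iint au_t^2\Psi^\beta\lesssim\|U\|_\gamma^2+[F]_\gamma^2$.
\item[\bf(ii)] If $\gamma>0$ and $W=(T+\rho^\kappa)^\beta$, then uniformly in $T\ge1$,
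\[
\sup_{0\le t\le T}\int e(t)W\lesssim\int e(0)W+\int_0^T\!\!\int a^{-1}F^2W .
\]
\item[\bf(iii)] If $\gamma>0$ and $F=0$, then
$E_\gamma[u](t)\lesssim\|U\|_\gamma^2+\int_0^tE[u](s)(1+s)^{\beta-1}ds$.
\end{itemize}
\end{lemma}

\begin{proof}
First let the data have compact support in $x$. By \eqref{id1} and Young's inequality,
\begin{equation}\label{id3}
\frac{d}{dt}\int eW+\int au_t^2W\le\int e\Big(W_t+\frac{2|\nabla W|^2}{aW}\Big)+2\int a^{-1}F^2W .
\end{equation}
We take $W=\Theta^\beta$. At points where $\nabla\Theta=\theta\nabla\rho^\kappa$ and
$\theta\rho^\kappa\le2\Theta$, with a constant $\theta>0$, \eqref{basic} gives
$2|\nabla W|^2/(aW)\le C\theta\beta^2\Theta^{\beta-1}$.

For (i), take $\Theta=t+\theta\rho^\kappa$. If $\theta$ is small, the bracket in
\eqref{id3} is nonpositive. For (ii), take $\Theta=T+\rho^\kappa$. The bracket is at
most $CW/T$, and Gronwall's lemma applies. For (iii), take
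$\Theta=\max\{1+t,\theta\rho^\kappa-t\}\asymp\Psi$. Where the second entry is larger,
$W_t=-\beta\Theta^{\beta-1}$ and $\theta\rho^\kappa\le2\Theta$, so the bracket is
nonpositive for small $\theta$. Elsewhere it equals $\beta(1+t)^{\beta-1}$.

For general data use $(\chi_RU,\chi_RF)$, which converge to $(U,F)$ in the norms above.
The corresponding solutions agree with $u$ on any given compact set when $R$ is large.
Fatou's lemma gives (i) and (ii). By (ii) the convergence holds in the norm
$\sup_{t\le T}E_\gamma^{1/2}$ if $\gamma>0$, and (iii) follows.
\end{proof}

The same approximation shows that, for $\gamma>0$, Lemma~\ref{hardy} applies to $w=u(t)$
with any exponent in $(0,\gamma]$.

\begin{lemma}\label{step}
Let $0<\gamma<\mu$, and let $u$ solve \eqref{inh} with $U\in X_\gamma$ and
$[F]_\gamma<\infty$. Then
\[
\cE_\gamma[u]\lesssim\|U\|_\gamma^2+[F]_\gamma^2+\iint au^2\Psi^{\beta-2}.
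\]
\end{lemma}

\begin{proof}
We prove the estimate on $[0,T]$ with a constant independent of $T$. By the
approximation above and Lemma~\ref{hardy}, we may assume that the data have compact
support in $x$. Put $\Theta=\max\{t_0+t,\rho^\kappa\}\asymp\Psi$. We choose $t_0\ge1$
and $\nu>0$ such that
\[
a\rho^\alpha\ge\nu\ \text{ where }\rho^\kappa\ge t_0,\qquad
\Lambda:=\inf a\Theta>K:=\max\{\beta,\gamma^2/\nu\}.
\]
If $\alpha<1$, take $\nu=a_0$ and $t_0$ large; this works because
$a\Theta\ge a_0\min\{t_0,t_0^{(2-2\alpha)/\kappa}\}$. If $\alpha=1$, take
$\nu\in(\gamma,\mu)$. Then $K=\gamma$, and $a\Theta\ge\nu$ everywhere for large $t_0$.

Let $W=\Theta^\beta$. We claim that, almost everywhere,
\[
eW_t-2u_t\nabla u\cdot\nabla W\le au_t^2\Theta^\beta+K|\nabla u|^2\Theta^{\beta-1}.
\]
Where $\Theta=t_0+t$, the left-hand side is $\beta e\Theta^{\beta-1}$, and
$\beta\le K<a\Theta$. Where $\Theta=\rho^\kappa$, we have $W_t=0$ and
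$|\nabla W|^2/(aW)\le\gamma^2(a\rho^\alpha)^{-1}\Theta^{\beta-1}$, so Young's inequality
gives the claim. By \eqref{id1},
\begin{equation}\label{st1}
\frac{d}{dt}\int e\Theta^\beta+\int au_t^2\Theta^\beta
\le K\int|\nabla u|^2\Theta^{\beta-1}+2\int Fu_t\Theta^\beta .
\end{equation}

Fix $c\in(K,\Lambda)$. Add to \eqref{st1} $c$ times \eqref{id2} with the weight
$\Theta^{\beta-1}$, and put
\[
J=\int e\Theta^\beta+c\int\Big(uu_t+\frac a2u^2\Big)\Theta^{\beta-1}.
\]
We have
\[
\Theta^{\beta-1}\le\Lambda^{-1}a\Theta^\beta,\qquad
|\pa_t\Theta^{\beta-1}|\lesssim\Theta^{\beta-2},\qquad
|\nabla\Theta^{\beta-1}|^2\lesssim a\Theta^{2\beta-3}.
\]
These bounds and Young's inequality give, for every $\ep>0$,
\[
J'+\Big(1-\frac c\Lambda-\ep\Big)\int au_t^2\Theta^\beta+(c-K-\ep)\int|\nabla u|^2\Theta^{\beta-1}
\le C_\ep\int\big(au^2\Theta^{\beta-2}+a^{-1}F^2\Theta^\beta\big).
\]
Since $uu_t+\frac a2u^2\ge-u_t^2/(2a)$ and $c<\Lambda$, we have
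$J\ge\frac12\int e\Theta^\beta$. Also $J(0)\lesssim\|U\|_\gamma^2$, because $\kappa\ge1$.
Take $\ep$ small and integrate in $t$. The remaining term of $\cE_\gamma$ is covered by
$u_t^2\Theta^{\beta-1}\le\Lambda^{-1}au_t^2\Theta^\beta$.
\end{proof}

\subsection{Estimates via primitives in time}

We call $\gamma$ \emph{generic} if $\gamma\notin\kappa\Z$ and $d\notin\Z+\kappa\Z$. Only
countably many numbers are excluded, and they include $\Gamma$. If $\gamma$ is generic,
so is $\gamma-2\kappa$.

\begin{proposition}\label{key}
Let $\gamma\in(0,\mu)$ be generic, and let $u$ solve \eqref{inh} with $U\in X_\gamma$ and
$[F]_\gamma<\infty$. If $m_{U,F}=0$ on $\cP_\gamma$, then
$\cE_\gamma[u]\lesssim\|U\|_\gamma^2+[F]_\gamma^2$.
\end{proposition}

\begin{proof}
We use induction on the integer part of $\gamma/(2\kappa)$. Note that $\beta\ne1$. Put
\[
G(t)=-\int_t^\infty F\,ds\quad\text{if }\beta>1,\qquad
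G(t)=\int_0^tF\,ds\quad\text{if }\beta<1 .
\]
For fixed $x$, the one-dimensional Hardy inequality in the variable $t+\rho^\kappa$ and
Schwarz's inequality give
\[
\int_0^\infty G^2\Psi^{\beta-2}\,dt+\rho^{\gamma-\kappa}G(0)^2\lesssim\int_0^\infty F^2\Psi^\beta\,dt .
\]
Hence $[G]_{\gamma-2\kappa}\lesssim[F]_\gamma$, and $g=u_1+au_0-G(0)$ satisfies
\[
\int g^2\rho^{\gamma-2+2\alpha}\lesssim\|U\|_\gamma^2+[F]_\gamma^2 .
\]
The left-hand side is $\|g\|_{L^2_{\delta-2}}^2$ with $\delta=2-N-d\notin\Z$.

We have $\int gh=0$ for all $h\in\cH_d$. Indeed, if $\beta>1$ this integral equals
$m_{U,F}(h)$, and if $\beta<1$ then $d<0$ and $\cH_d=\{0\}$. By Lemma~\ref{poisson} there
is $v_0\in H_\delta$ with $\Delta v_0=g$ and
$\|v_0\|_{H_\delta}\lesssim\|g\|_{L^2_{\delta-2}}$. Since $-2\delta-N=\gamma-2\kappa-2$ and
$\kappa\ge1$, the pair $V=(v_0,u_0)$ satisfies
\[
\|V\|_{\gamma-2\kappa}^2\lesssim\|U\|_\gamma^2+[F]_\gamma^2 .
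\]
Integration of \eqref{inh} in $t$ shows that $v=v_0+\int_0^tu\,ds$ is the solution with
data $(V,G)$.

We check that $m_{V,G}=0$ on $\cP_{\gamma-2\kappa}$. This space is trivial unless
$\beta>1$. By Lemma~\ref{lemP}\,(i), its elements have the form $p_t$ with
$p\in\cP_\gamma$. Since $ap_t-p_{tt}=-\Delta p$,
\[
m_{V,G}(p_t)=\int u_0p_1-\int v_0\Delta p_0+\iint Gp_t .
\]
As $\gamma\notin\Gamma$, we have $p_0=O(\rho^{d-\ep})$ and
$\Delta p_0=O(\rho^{d-2-\ep})$ for some $\ep>0$. Green's formula with the cutoff $\chi_R$,
$R\to\infty$, therefore gives $\int v_0\Delta p_0=\int gp_0$. By Fubini's theorem, which
Lemma~\ref{mombound} justifies, $\iint Gp_t=-\iint Fp-\int G(0)p_0$. Consequently,
\begin{equation}\label{shift}
m_{V,G}(p_t)=-m_{U,F}(p)=0 .
\end{equation}

Now apply to $v$ Lemma~\ref{easy}\,(i) if $\gamma<2\kappa$, and the induction hypothesis
otherwise. We obtain
\[
\iint au^2\Psi^{\beta-2}=\iint av_t^2\Psi^{(\gamma-2\kappa)/\kappa}
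\lesssim\|U\|_\gamma^2+[F]_\gamma^2 .
\]
Lemma~\ref{step} completes the proof.
\end{proof}

\subsection{Estimates for arbitrary exponents}

We remove the genericity by a splitting, as in real interpolation. If
$\gamma_1<\gamma<\gamma_2$, then $|\nabla\chi_R|\lesssim\rho^{-1}$ and summation of
geometric series give
\begin{equation}\label{geom}
\sum_{R\in\D}\Big(R^{\gamma-\gamma_2}\|\chi_RU\|_{\gamma_2}^2
+R^{\gamma-\gamma_1}\|(1-\chi_R)U\|_{\gamma_1}^2\Big)\lesssim\|U\|_\gamma^2 .
\end{equation}

\begin{lemma}\label{split}
Let $0<\gamma_1<\gamma<\gamma_2<\mu$ with $\gamma_1,\gamma_2$ generic, and let
$U\in X_\gamma$. Suppose that for each $R\in\D$ there is a compactly supported
$F_R\in L^2$ such that the moments of $(\chi_RU,-F_R)$ vanish on $\cP_{\gamma_2}$ and
those of $((1-\chi_R)U,F_R)$ vanish on $\cP_{\gamma_1}$. Then the solution of \eqref{dw}
satisfies
\[
\cE_\gamma[u]\lesssim\|U\|_\gamma^2+\sum_{R\in\D}
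\Big(R^{\gamma-\gamma_1}[F_R]_{\gamma_1}^2+R^{\gamma-\gamma_2}[F_R]_{\gamma_2}^2\Big).
\]
\end{lemma}

\begin{proof}
Let $u'_R$ and $u''_R$ be the solutions with these two sets of data, so that
$u=u_R'+u_R''$. Divide space-time into the sets $\{\Psi<R_0^\kappa\}$ and
$\{(R/2)^\kappa\le\Psi<R^\kappa\}$, $R\in\D\setminus\{R_0\}$. On the set with index $R$ we
have $\Psi\asymp R^\kappa$. Therefore
\[
\cE_\gamma[u]\lesssim\sum_{R\in\D}\Big(R^{\gamma-\gamma_2}\cE_{\gamma_2}[u_R']
+R^{\gamma-\gamma_1}\cE_{\gamma_1}[u_R'']\Big).
\]
Apply Proposition~\ref{key} and \eqref{geom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}\,{\rm(i)}: {\rm(a)} implies \eqref{west}]
Choose generic $\gamma_1,\gamma_2$ with $0<\gamma_1<\gamma<\gamma_2<\mu$ and
$[\gamma_1,\gamma_2]\cap\Gamma=\emptyset$. Then $\cP_{\gamma_1}=\cP_\gamma=\cP_{\gamma_2}$.
Let $F_R$ be given by Lemma~\ref{control}\,(i) at the fixed radius $R_0$, for the
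functional $m_{\chi_RU}=-m_{(1-\chi_R)U}$. By Lemma~\ref{mombound},
\[
[F_R]_{\gamma_2}\lesssim\|\chi_RU\|_{\gamma_2},\qquad
[F_R]_{\gamma_1}\lesssim\|(1-\chi_R)U\|_{\gamma_1}.
\]
Lemma~\ref{split} and \eqref{geom} give \eqref{west}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}: the upper bound]
Choose generic $\gamma_1\in(0,\min\{\gamma,\gamma_*\})$ and $\gamma_2\in(\gamma,\mu)$ with
$\cP_{\gamma_2}=\cP_\gamma$. Then $\cP_{\gamma_1}=\{0\}$. Let $F_R$ be given by
Lemma~\ref{control}\,(i) at the radius $R$, for the functional $m_{\chi_RU}$. Then
$R^{-\gamma_i}[F_R]_{\gamma_i}^2\lesssim|m_{\chi_RU}|_R^2$ for $i=1,2$, and
Lemma~\ref{split} applies.
\end{proof}

\section{Optimality of the weighted energy estimates}

\subsection{Lower bounds in terms of moments}

\begin{lemma}\label{lower}
Let $\gamma>0$, $U\in X_\gamma$ and $R\ge R_0$, and let $u$ solve \eqref{dw}. For every
$\sigma\in\R$ and $p\in\cP_\sigma$,
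\begin{equation}\label{low1}
m_{\chi_RU}(p)^2\lesssim\|p\|_{Q_R}^2\iint_{Q_R\setminus Q_{R/2}}\big(e\Psi^{-1}+au^2\Psi^{-2}\big)
\lesssim R^{-\gamma}\|p\|_{Q_R}^2\sup_{t\le R^\kappa}E_\gamma[u](t).
\end{equation}
If $\sigma<\gamma$, then also
\begin{equation}\label{low2}
m_U(p)^2\lesssim\Big(\|U\|_\gamma^2+\int_0^{R^\kappa}E[u](s)(1+s)^{\beta-1}ds\Big)S_\gamma(p,R).
\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta=\chi_R(x)\chi(t^{1/\kappa}/R)$. Then $\zeta u$ solves \eqref{inh} with initial
data $\chi_RU$ and
\[
F=2\zeta_tu_t-2\nabla\zeta\cdot\nabla u+(\zeta_{tt}-\Delta\zeta+a\zeta_t)u .
\]
This function vanishes outside $Q_R\setminus Q_{R/2}$, on which $\Psi\asymp R^\kappa$. The
spatial derivatives of $\zeta$ are supported where $a\asymp R^{-\alpha}$. Using
$a\Psi\ge a_0$, we find $a^{-1}F^2\lesssim e\Psi^{-1}+au^2\Psi^{-2}$. Since $\zeta u=0$ for
$t\ge R^\kappa$, \eqref{cons} gives $m_{\chi_RU}(p)=-\iint Fp$. This proves the first
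inequality in \eqref{low1}. The second follows from Lemma~\ref{hardy}. For \eqref{low2},
write $U=\chi_RU+(1-\chi_R)U$ and use \eqref{low1}, Lemma~\ref{easy}\,(iii) and
Lemma~\ref{mombound}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main1}\,{\rm(i)}]
Clearly (b) implies (c). Assume (c), and choose $\sigma<\gamma'<\gamma$ with $\gamma'>0$ and
$\cP_\sigma=\cP_\gamma$. In \eqref{low2} with $\gamma'$ in place of $\gamma$, the bracket is
bounded as $R\to\infty$, while $S_{\gamma'}(p,R)\to0$. Hence (a) holds.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main2}]
If $\gamma<\gamma_*$, the sum is zero. Otherwise $\gamma>\kappa$. By \eqref{low1} and
Lemma~\ref{hardy} with the exponent $\gamma-\kappa$,
\[
\sum_{R\in\D}R^\gamma|m_{\chi_RU}|_R^2\lesssim\iint\big(e\Psi^{\beta-1}+au^2\Psi^{\beta-2}\big)
\lesssim\iint e\Psi^{\beta-1}\le\cE_\gamma[u].\qedhere
\]
\end{proof}

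\subsection{The exceptional exponents}

Let $Y\subset X_\gamma$ be a closed subspace of finite codimension. Compactly supported
data are dense in $X_\gamma$. So we can write $X_\gamma=Y\oplus Z$, where $Z$ is a
finite-dimensional space of compactly supported data. Let $\Pi$ be the bounded projection
onto $Y$ along $Z$.

\begin{proof}[Proof of Theorem~\ref{main1}\,{\rm(ii)}]
Suppose that the assertion fails for $Y$. By the uniform boundedness principle,
\begin{equation}\label{ubp}
E[u](t)\lesssim(1+t)^{-\beta}\|U\|_\gamma^2,\qquad U\in Y .
\end{equation}
Take $p$ from Lemma~\ref{lemP}\,(iii), and put $R_n=2^nR_0$ and
$f_n=R_n^{-\gamma/2}\|p\|_{Q_{R_n}}$. Then $c\le f_n\le C_\ep2^{\ep n}$ for every $\ep>0$.

We first construct compactly supported data $V_n$ such that
\begin{equation}\label{Vn}
m_{V_n}(p)\asymp f_n,\qquad \|V_n\|_\sigma^2\le C_\sigma R_n^{\sigma-\gamma}\quad\text{for all }\sigma>0 .
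\end{equation}
Put $T=R_n^\kappa$. Let $F$ be the positive multiple of
$a(x)p(x,t-T)\mathbf 1_{Q_{R_n}}$ with $[F]_0=R_n^{-\gamma/2}$. Let $w$ be the solution with
data $(0,F)$, and set $V_n=(w,w_t)(T)$. The first part of \eqref{Vn} follows from
\eqref{cons}, applied to $p(x,t-T)$, and \eqref{normeq}. The second follows from
Lemma~\ref{easy}\,(ii) and Lemma~\ref{hardy} at $t=0$.

Since $\gamma\ge\gamma_*\ge2$, we may use $\sigma=\gamma\pm1$. For $i\le j$,
\[
|(V_i,V_j)_{X_\gamma}|\le\|V_i\|_{\gamma+1}\|V_j\|_{\gamma-1}\lesssim2^{-(j-i)/2}.
\]
Put $A_n=\sum_{j\le n}f_j^2$ and $U_n=\Pi\sum_{j\le n}f_jV_j\in Y$. The sum has
$X_\gamma$-norm $O(A_n^{1/2})$. Its component in $Z$ is therefore $O(A_n^{1/2})$ in any norm
on $Z$. Since $A_n\to\infty$, we obtain for large $n$
\[
\|U_n\|_\gamma^2\lesssim A_n,\qquad \|U_n\|_{\gamma+1}^2\lesssim R_nA_n,\qquad
m_{U_n}(p)\gtrsim A_n .
\]
Apply \eqref{low2} to $U_n$, with $\gamma+1$ in place of $\gamma$ and $R=R_n$. By \eqref{ubp}
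the bracket is $O(R_nA_n)$, and $S_{\gamma+1}(p,R_n)=R_n^{-1}\sum_{j\ge0}2^{-j}f_{n+j}^2$. Thus
\[
A_n\le C\sum_{j\ge0}2^{-j}f_{n+j}^2 .
\]
After enlarging $C$, this holds for all $n\ge0$. For $\frac34<z<1$, the sum
$\Phi(z)=\sum_nf_n^2z^n$ is finite and positive. Multiplying by $z^n$ and summing, we get
\[
\frac{\Phi(z)}{1-z}\le C\Phi(z)\sum_{j\ge0}(2z)^{-j}\le3C\Phi(z).
\]
This is impossible for $z$ close to $1$.
\end{proof}

\subsection{The critical damping}

Here we use the classical geometric optics construction; compare \cite{Ra69}.

\begin{proof}[Proof of Theorem~\ref{main1}\,{\rm(iii)}]
Now $\kappa=1$. Suppose that $\cE_\gamma[u]<\infty$ for all $U\in Y$. For each $T$, the
quadratic form $J_T(U)=\int_0^T\!\int e\Psi^{\gamma-1}$ is continuous on $X_\gamma$, by
Lemma~\ref{easy}\,(ii). The uniform boundedness principle gives
$J_T(U)\le C\|U\|_\gamma^2$ on $Y$, with $C$ independent of $T$. If $U_\lambda\to0$ weakly in
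$X_\gamma$, then $U_\lambda-\Pi U_\lambda\to0$ strongly, and so
\begin{equation}\label{weak}
\limsup_{\lambda\to\infty}J_T(U_\lambda)\le C\limsup_{\lambda\to\infty}\|U_\lambda\|_\gamma^2 .
\end{equation}

Take $R_1\ge R_0$ with $a\le\gamma/|x|$ for $|x|\ge R_1$, and fix
$0\ne\varphi\in C_c^\infty(R_1,R_1+1)$. Given $T,\eta>0$, choose a smooth $\tilde a$ on
$\{|x|\ge R_1\}$ with $0\le\tilde a\le\gamma/|x|$ and
$\|a-\tilde a\|_{L^2(R_1<|x|<R_1+1+T)}\le\eta$. With $x=r\omega$, put
\[
b=r^{-\frac{N-1}2}\varphi(r-t)\exp\Big(-\frac12\int_{r-t}^r\tilde a(s\omega)\,ds\Big),\qquad
w_\lambda=\lambda^{-1}b\sin(\lambda(r-t)).
\]
Then $|b|\le C$ and $\int b^2\ge c(1+t)^{-\gamma}$, with constants independent of $T$ and
$\tilde a$. Since $2b_t+2b_r+(\frac{N-1}r+\tilde a)b=0$, we have on $[0,T]$
\[
(\pa_t^2-\Delta+a\pa_t)w_\lambda=-(a-\tilde a)b\cos(\lambda(r-t))+O(\lambda^{-1}).
\]
The data $U_\lambda=(w_\lambda,\pa_tw_\lambda)(0)$ tend to $0$ weakly, and
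$\limsup\|U_\lambda\|_\gamma$ is bounded independently of $T$ and $\tilde a$. Let $u_\lambda$ be
the solution of \eqref{dw} with these data. On $[0,T]$ the energy inequality gives
$E[u_\lambda-w_\lambda]^{1/2}\le CT\eta+O(\lambda^{-1})$, while $E[w_\lambda](t)\to\int b^2$.
Also $\Psi\asymp1+t$ on the support of $u_\lambda$. Choosing $\eta$ small in terms of $T$, we
obtain $\liminf J_T(U_\lambda)\ge c'\log(1+T)$ with $c'>0$ independent of $T$. For large $T$
this contradicts \eqref{weak}.
\end{proof}

\section{Exact decay rates}

\begin{proof}[Proof of Theorem~\ref{main3}]
Fix a generic $\sigma\in(0,\gamma)$ with $\cP_\sigma=\cP_\gamma$. Since $\sigma\notin\Gamma$ and
the dimension is finite, Lemma~\ref{lemP}\,(ii) gives
$\|p\|_{Q_R}^2\lesssim R^\sigma\|p\|_{Q_{R_0}}^2$ on $\cP_\gamma$. Hence
\begin{equation}\label{e1}
|m|_{R_0}^2\lesssim R^\sigma|m|_R^2
\end{equation}
for every functional $m$. Put $M(R)=|m_U|_R$. The right-hand side of \eqref{exact} equals
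$M(t^{1/\kappa})^2$.

\emph{Upper bound.} Take $F$ from Lemma~\ref{control}\,(i) for $m_U$ at the radius $R$. The
solution with data $(U,-F)$ agrees with $u$ for $t\le R^\kappa$, and its moments vanish.
Proposition~\ref{key} gives
\begin{equation}\label{e2}
\sup_{t\le R^\kappa}E_\sigma[u](t)\lesssim\|U\|_\sigma^2+R^\sigma|m_U|_R^2 ,
\end{equation}
with a constant independent of $U\in X_\sigma$. By \eqref{e1} and $m_U\ne0$, it follows that
\begin{equation}\label{e3}
E[u](R^\kappa)\le C_UM(R)^2,\qquad R\ge R_0 .
\end{equation}

\emph{A doubling property.} We claim that, uniformly in $R\ge r\ge R_0$, $m$ and $p$,
\begin{equation}\label{e4}
r^\sigma|m|_r^2\lesssim R^\sigma|m|_R^2,\qquad
R^{-\sigma}\|p\|_{Q_R}^2\lesssim r^{-\sigma}\|p\|_{Q_r}^2 .
\end{equation}
The two inequalities are dual to each other. For bounded $r$ the first follows from
\eqref{e1}. For large $r$, the data $U_m$ of Lemma~\ref{control}\,(ii) satisfy
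$\chi_rU_m=U_m$ for all $m$. Applying \eqref{low1} and \eqref{e2} to them, we find
$r^\sigma|m|_r^2\lesssim|m|_{R_0}^2+R^\sigma|m|_R^2$. Together with \eqref{e1}, this proves
the claim.

\emph{Lower bound.} By \eqref{e4}, $S_\gamma(p,R)\lesssim R^{-\gamma}\|p\|_{Q_R}^2$. So
\eqref{low2} gives
\[
R^\gamma M(R)^2\lesssim\|U\|_\gamma^2+\int_0^{R^\kappa}E[u](s)(1+s)^{\beta-1}ds .
\]
Let $0<\theta<1$ and $\theta R\ge R_0$. For $R_0^\kappa\le s\le(\theta R)^\kappa$, \eqref{e3} and
\eqref{e4} give $E[u](s)\le C_UR^\sigma s^{-\sigma/\kappa}M(R)^2$. For larger $s$ we use that
$E[u]$ is nonincreasing. Thus
\[
R^\gamma M(R)^2\le C_U\Big(1+\theta^{\gamma-\sigma}R^\gamma M(R)^2+R^\gamma E[u]((\theta R)^\kappa)\Big).
\]
Fix $\theta$ small. Since $R^\gamma M(R)^2\to\infty$ by \eqref{e1}, the first two terms can be
absorbed for large $R$. Using \eqref{e4} once more, we obtain
$E[u]((\theta R)^\kappa)\gtrsim M(R)^2\gtrsim M(\theta R)^2$. This proves \eqref{exact}.

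Finally, take $p\in\cP_{\gamma_U}$ with $m_U(p)\ne0$. Then \eqref{exact} and
Lemma~\ref{lemP}\,(ii) give $E[u](t)\gtrsim t^{-\gamma_U/\kappa-\ep}$ for every $\ep>0$.
Theorem~\ref{main1}\,(i), with an exponent slightly below $\gamma_U$, gives the matching
upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
The listed numbers are the elements of $\Gamma/\kappa$. By \eqref{dim} and
Lemma~\ref{control}\,(ii), every point of $\Gamma$ equals $\gamma_U$ for some
$U\in C_c^\infty(\Omega)^2$. In view of Theorem~\ref{main3}, it remains to show that compactly
supported data are zero if all their moments vanish.

Fix $r>R_0$, and let $D=\Omega\cap\{|x|<r+1\}$, which is connected. On $H^1_0(D)\times L^2(D)$
consider the operator $\mathcal A(u_0,u_1)=(u_1,\Delta u_0-au_1)$ with domain
$(H^2\cap H^1_0)\times H^1_0$. Let $\mathcal K$ be the closed subspace of data that vanish for
$|x|>r$ and whose moments vanish on every $\cP_\gamma$.

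Let $U\in\mathcal K$. For every negative $\delta\notin\Z$, Lemma~\ref{poisson} gives a solution
$v_0\in H_\delta$ of $\Delta v_0=u_1+au_0$. By Lemma~\ref{harm} it does not depend on $\delta$.
So $v_0$ is harmonic for $|x|>r$ and decays faster than any power. Its expansion in spherical
harmonics shows that $v_0=0$ for $|x|>r$. By \eqref{shift} and Lemma~\ref{lemP}\,(i), all
moments of $(v_0,u_0)=\mathcal A^{-1}U$ vanish. Thus $\mathcal A^{-1}\mathcal K\subset\mathcal K$.

Let $\mathcal S$ be the restriction of $\mathcal A^{-1}$ to the complexification of $\mathcal K$.
Since $\mathcal A^{-1}$ gains one derivative on a bounded domain, $\mathcal S$ belongs to the
Schatten class of order $q=N+1$. An eigenvector of $\mathcal S$ would give a nonzero solution
of $\Delta w=(\lambda^2+\lambda a)w$ in $D$ vanishing for $|x|>r$. Unique continuation for
bounded potentials excludes this. So $\mathcal S$ is quasinilpotent. For a quasinilpotent
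operator in this Schatten class, Carleman's inequality \cite[Section~XI.9]{DS63} states that
\[
\|(1-\lambda\mathcal S)^{-1}\|\le C\exp(C|\lambda|^q),\qquad\lambda\in\mathbb C .
\]
Hence $f(\lambda)=\mathcal S(1-\lambda\mathcal S)^{-1}U$ is an entire function of finite order,
and $(\mathcal A-\lambda)f(\lambda)=U$. In the energy norm, $\mathcal A$ differs from a
skew-adjoint operator by an operator of norm $k_0=\|a\|_{L^\infty(D)}$. Therefore
\[
\|f(\lambda)\|\le\frac{\|U\|}{|\operatorname{Re}\lambda|-k_0}
\qquad\text{for }|\operatorname{Re}\lambda|>k_0 .
\]
The Phragm\'en--Lindel\"of principle in the strip $|\operatorname{Re}\lambda|\le k_0+1$ shows that
$f$ is bounded. By Liouville's theorem $f$ is constant, hence zero, and so $U=0$.
\end{proof}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

We record two classical facts (see \cite{Mc79,AGG97}), with short proofs. For $\delta\in\R$ put
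\[
\|f\|_{L^2_\delta}^2=\int_\Omega|f|^2\rho^{-2\delta-N}dx,\qquad
\|w\|_{H_\delta}^2=\|w\|_{L^2_\delta}^2+\|\nabla w\|_{L^2_{\delta-1}}^2\quad(w\in\Hl),
\]
and let $L^2_\delta$ and $H_\delta$ be the corresponding spaces. Let $\cH_d$ be the space of
harmonic functions in $\Hl$ that are $O(\rho^{d+\ep})$ for every $\ep>0$. By the mean value
property, $\cH_d$ contains every harmonic function in $\Hl\cap L^2_d$.

\begin{lemma}\label{harm}
We have $\cH_d=\{0\}$ for $d<0$. For $d\ge0$ we have $\cH_d=\cH_{\lfloor d\rfloor}$ and
$\dim\cH_d=\sum_{\ell\le d}n_\ell$. If $h\in\cH_\ell\setminus\cH_{\ell-1}$ with an integer
$\ell\ge0$, then $\int_{B_R}ah^2\ge cR^{N-\alpha+2\ell}$ for $R\ge R_0$, with $c>0$.
\end{lemma}

\begin{proof}
Near infinity, a harmonic function of polynomial growth has the form $h=P+b\Phi_N+O(|x|^{1-N})$.
Here $P$ is a harmonic polynomial, $b\in\R$, $\Phi_N=|x|^{2-N}$ for $N\ge3$, and
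$\Phi_2=\log|x|$. If $\Omega=\R^N$, then $h=P$. Otherwise we use that the exterior Dirichlet
problem is uniquely solvable among functions tending to $0$ if $N\ge3$, and among bounded
functions if $N=2$. So if $N\ge3$, the polynomial $P$ is arbitrary and determines $h\in\Hl$. If
$N=2$, the same holds for the pair $(P-P(0),b)$. All assertions follow.
\end{proof}

\begin{lemma}\label{poisson}
Let $\delta\notin\Z$ and $g\in L^2_{\delta-2}$. If $\int gh=0$ for all $h\in\cH_{2-N-\delta}$,
there is $w\in H_\delta$ with $\Delta w=g$ and $\|w\|_{H_\delta}\le C\|g\|_{L^2_{\delta-2}}$.
\end{lemma}

\begin{proof}
In the coordinates $x=e^s\omega$ we have $|x|^2\Delta=\pa_s^2+(N-2)\pa_s+\Delta_{S^{N-1}}$. On
spherical harmonics of degree $\ell$, its symbol is $(z-\ell)(z+\ell+N-2)$. On the line
$\operatorname{Re}z=\delta$ this has modulus at least $c(1+|z|^2+\ell^2)$. By Plancherel's
theorem, $\|w\|_{H_\delta}\lesssim\|\Delta w\|_{L^2_{\delta-2}}$ for $w\in H_\delta$ vanishing on
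$B_{R_0}$. A cutoff and Caccioppoli's inequality then give, for all $w\in H_\delta$,
\[
\|w\|_{H_\delta}\lesssim\|\Delta w\|_{L^2_{\delta-2}}+\|w\|_{L^2(B_{4R_0})}.
\]
By Rellich's theorem, the operator $\Delta$ from $\{w\in H_\delta\;;\;\Delta w\in L^2_{\delta-2}\}$
to $L^2_{\delta-2}$ has closed range, and so it has a bounded right inverse on its range. The
dual of $L^2_{\delta-2}$ is $L^2_{2-N-\delta}$. By elliptic regularity, an element of this dual
that annihilates the range is harmonic and vanishes on $\pa\Omega$. It therefore lies in
$\cH_{2-N-\delta}$, and so $g$ belongs to the range.
\end{proof}

\end{document}
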